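\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{{\hat\phi}}
\newcommand{\he}{{\hat e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{result}{Result}

\begin{document}

\title{$\kappa$-Minkowski space, interacting scalar field, and the fate of the Noether charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Noether charges of the massive scalar field on $\kappa$-Minkowski space survive interactions. If the Fourier modes commute and the tree-level two-body amplitude is nonzero, only angular momentum, the energy $k_0$ and the $U(1)$ charge can survive, whatever the ordering of the vertices. We then construct, in closed form and for any number of particles, Bose statistics compatible with the $\kappa$-Poincar\'e coproduct and with finite boosts. On the resulting Fock space the local quartic vertex conserves all ten charges.
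\end{abstract}

\section{Introduction}

The coordinates of $\kappa$-Minkowski space \cite{MR,LRZ} obey\footnote{Momenta are measured in units of $\kappa$.}
\be
[\hat x^0,\hat x^i]=i\hat x^i,\qquad [\hat x^i,\hat x^j]=0 .
\ee
Its momenta form a non-abelian group covering half of de Sitter space. Freidel and Kowalski-Glikman \cite{FK}, following their work with Nowak \cite{FKN}, described the Noether charges of the free scalar field on this space. They found that the boundary terms in the boost charges cancel when two sectors of the mass shell are glued. They asked what happens under finite boosts, and whether a $\phi^3$ or $\phi^4$ theory keeps the symmetries of the free one.

Finite boosts have since been treated for free fields \cite{AKW,MS} and for the quantum group itself \cite{St}, and the free charges have been studied further \cite{BKW}. Less is known about interactions. Interacting actions can be invariant in the Hopf algebra sense \cite{PW}. Yet a quartic vertex carries six different conservation laws \cite{AA,DIKN}, and quantization with undeformed statistics gives non-covariant correlation functions \cite{HM}. These facts do not decide whether suitably modified momentum and boost charges are conserved.

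The remedy proposed in \cite{HM} needs a covariant braiding. One is available for the lightlike deformation \cite{FM}, but the timelike deformation considered here has no $R$-matrix. For this case Young and Zegers obtained covariant statistics as a formal series in $1/\kappa$ \cite{YZ1,YZ3}, and exactly in $1+1$ dimensions for at most four particles \cite{YZ2}. It has more recently been argued that a Fock space of identical particles may not exist at all \cite{AK}.

In this paper we first classify the charges that survive interactions when the modes commute, as they do in \cite{FK}. The momenta and boosts are lost, and no change of basis or ordering restores them. We then construct the covariant Fock space in $3+1$ dimensions, at finite $\kappa$ and for every particle number. We show that on it the local quartic vertex commutes with all ten charges and with the finite transformations they generate. Throughout, the mass $m$ is positive.

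\section{Group theory and finite Lorentz transformations of many momenta}

We label the plane waves $\he_g=e^{ik_i\hat x^i}e^{ik_0\hat x^0}$ by elements $g$ of the Borel group $B$, so that $\he_g\he_h=\he_{gh}$ and $\he_g^\dag=\he_{g^{-1}}$. In the coordinates $w=e^{k_0}$, $\bP=e^{k_0}\mathbf k$ the group law reads
\be\label{law}
w(gh)=w(g)w(h),\qquad \bP(gh)=w(h)\bP(g)+\bP(h).
\ee
Give $\mathbb R^{1,4}$ the signature $(-++++)$ and put $x_\pm=x_4\pm x_0$. Then $B$ is the subgroup of $SO_0(1,4)$ acting by
$$
x_+\to wx_+,\qquad \mathbf x\to\mathbf x+x_+\bP,\qquad x_-\to (x_--2\bP\cdot\mathbf x-\bP^2x_+)/w .
$$
With $o=(0,\mathbf 0,1)$, the map $g\mapsto go=(P_0,\bP,P_4)$ identifies $B$ with the part $w=P_0+P_4>0$ of de Sitter space. The left Haar measure $dg=dw\,d^3P/w$ becomes the invariant measure $2\delta(x\cdot x-1)\,d^5x$. The Lorentz group is the stabilizer of $o$ in $SO_0(1,4)$.

Write $p=(P_0,\bP)$, $m=\sinh\tau_0$ and $c=\cosh\tau_0$. The kinetic operator is $K=p\cdot p+m^2=c^2-P_4^2$. Its zero set has three sectors, called $+$, $-$ and $0$ in \cite{FK}. We work with the first,
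$$
\Sigma=\{P_4=c,\ P_0>0\},\qquad d\nu=dg\,\delta(K)=\frac{d^3P}{2cP_0}.
$$
It is a complete mass hyperboloid, on which $w=c+P_0>1$.

Let us see how positive energy momenta compose. For a unit future timelike four-vector $u$ and $\tau>0$, let $E(\tau u)$ be the boost of rapidity $\tau$ in the plane of $u$ and $o$, so that $E(\tau u)o=o\cosh\tau+u\sinh\tau$. Let $B_+$ consist of the $g$ for which $go$ has this form, and put $\ell(g)=\tau u$. Thus $\ell$ identifies $B_+$ with the open future cone, and $\Sigma$ with the hyperboloid $\tau=\tau_0$. Moreover
\be\label{polar}
g=E(\ell(g))\,R(g),
\ee
where $R(g)$ fixes $o$ and is therefore a Lorentz transformation.

Take $\ell(g)=\tau_1u$ and $\ell(h)=\tau_2u'$, and put $v=R(g)u'$, $\gamma=-u\cdot v\ge1$. Then $gho=E(\tau_1u)E(\tau_2v)o=o\cosh\tau+U\sinh\tau$, with
\begin{align}
\cosh\tau&=\cosh\tau_1\cosh\tau_2+\gamma\sinh\tau_1\sinh\tau_2,\label{cos}\\
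U\sinh\tau&=(\sinh\tau_1\cosh\tau_2+\gamma\cosh\tau_1\sinh\tau_2)\,u+(v-\gamma u)\sinh\tau_2 .\label{vel}
\end{align}
Hence $B_+$ is a semigroup, $\ell(gh)=\tau U$, and $\tau\ge\tau_1+\tau_2$.

An $n$-tuple in $\Sigma^n$ can now be pictured as a future directed polygon in de Sitter space, with vertices $x_0=o$ and $x_j=g_1\cdots g_jo$. (For the Riemannian analogue see \cite{KMT}.) The coproduct
$$
\triangle N_i=N_i\otimes1+e^{-k_0}\otimes N_i+\epsilon_{ijk}k_j\otimes M_k
$$
makes each partial product $\he_{g_1}\cdots\he_{g_j}$ transform as a single plane wave. It therefore integrates to $x_j\to\Lambda x_j$. If we define $g^\Lambda$ by $g^\Lambda o=\Lambda go$, and put $\Lambda_g=(g^\Lambda)^{-1}\Lambda g$, this is the known back-reaction law \cite{Maj,GM,AK}
\be\label{act}
\Lambda\triangleright(g_1,\dots,g_n)=\big(g_1^\Lambda,\ \Lambda_{g_1}\triangleright(g_2,\dots,g_n)\big).
\ee
All vertices lie in the future of $o$, so no boost takes them to the boundary $w=0$. The measure $d\nu^n$ is invariant, since each $g_j$ undergoes a Lorentz transformation that depends only on its predecessors. Together with the total momentum $p(g_1\cdots g_n)$, eq.\ (\ref{act}) thus gives a unitary positive energy representation of the Poincar\'e group on $L^2(\Sigma^n)$. We call its generators \emph{the ten charges}.

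\section{Interacting field theory on $\kappa$-Minkowski space}

Let us add to the free action a real, rotation invariant, polynomial interaction. Its monomials may be ordered in any way, and any polynomial in the derivatives $\hat\partial_A$ and in $e^{\pm\hat k_0}$ may act on each factor. We allow a complex field with a $U(1)$ invariant interaction of degree at least four, or a Hermitian field with an interaction of degree at least three. In this section and the next the Fourier modes are commuting numbers.

Take the incoming wave $\int d\nu\,a(g)\he_g$ with $a\in C_c^\infty(\Sigma)$, adding its conjugate in the Hermitian case.\footnote{For a Hermitian field the non-cyclic integral multiplies $K$ in the field equation by a positive function of $w$. This rescales $d\nu$ and the propagator by positive analytic weights, which do not affect the arguments of Sections 3 and 4.} The inequality $\tau\ge\tau_1+\tau_2$ forbids the processes $1\leftrightarrow2$ and $1\leftrightarrow3$ on $\Sigma$, and $w>1$ forbids creation from nothing. The retarded and advanced inverses of $K$ differ by $2\pi i\,\delta(K)$. Iterating the field equation therefore gives, up to a sign convention,
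\be\label{out}
a_{\rm out}=a-2\pi i\,\frac{\delta}{\delta\bar a}\langle a\otimes a,\,T\,a\otimes a\rangle+O(a^4).
\ee
Here $T$ is the symmetrized tree amplitude: the quartic vertex plus the exchange between two cubic vertices. An exchanged momentum $gg'^{-1}$ or $g'^{-1}g$ may hit the zero $P_4=-c$ of $K$. We use only wave packets for which this does not happen, and consider $T$ away from these poles, where it is Hermitian.

Each term of $T(g_3,g_4|g_1,g_2)$ sets the product of $g_1,g_2,g_3^{-1},g_4^{-1}$, in some cyclic order, equal to $1$. So $T$ is a sum of delta functions on the six sets found in \cite{DIKN}, which we call sheets. They are
\be\label{sheets}
{\rm I}:\ \ g_4g_2^{-1}=g_3^{-1}g_1,\qquad\qquad {\rm II}:\ \ g_4g_2^{-1}=g_1g_3^{-1},
\ee
and their images under $1\leftrightarrow2$ and $3\leftrightarrow4$, four of type I and two of type II. The coefficient $\mathcal A$ of each delta function is a ratio of analytic functions.

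We say that the theory \emph{scatters} if $\mathcal A\not\equiv0$ on some sheet. By the symmetry of $T$ we may take it to be one of (\ref{sheets}). A pure $\phi^4$ theory scatters in any ordering, since its delta functions come with positive weights. So does pure $\phi^3$. Indeed, only exchanged momenta $gg'^{-1}$ and $g'^{-1}g$ contribute to sheet II, and for nearby momenta they all have $K>0$.

We need three geometric facts about the sheets.

\smallskip
\noindent(a) \emph{Forward points.} Use the four-vector $Z(h)=(w(h)-1,\bP(h))$ as a coordinate on $B$. By (\ref{law}),
\be\label{Z}
Z\equiv Z(g_4g_2^{-1})=\frac{p_4-p_2}{w_2}.
\ee
Both sheets (\ref{sheets}) have the form $F\equiv Z-Z'(g_1,g_3)=0$. At a forward point, $g_3=g_1$ and $g_4=g_2$, varying $g_4$ moves $Z$ through the hyperplane $\Pi(g_2)=p_2^\perp$. Varying $g_1$ moves $Z'$ through a hyperplane $\Pi'(g_1)$. For II this is $p_1^\perp$. For I we have $dZ'=(dw_1/w_1,\ d\bP_1-\bP_1dw_1/w_1)$, which is orthogonal to $(cp_1^0+m^2,\bP_1)$. Whenever $\Pi\ne\Pi'$ the differential $dF$ is onto, so near that point the sheet is a smooth 8-manifold.

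\smallskip
\noindent(b) \emph{Apart from a subset of dimension at most six, each sheet is a connected analytic 8-manifold on which $dF$ is onto.} A sheet consists of two factorizations of the same element $h$, as $gg'$ for type I and as $gg'^{-1}$ for type II. Such factorizations correspond to the points $x=go\in\Sigma$ with $x\cdot ho=c$ lying, respectively, in the past or the future of $ho$. A hyperplane section of $\Sigma$ is connected, and the time orientation cannot jump along it. So the factorizations of a given $h$ form a connected set.

The map $(g,g')\mapsto h$ is a submersion when $o,x,ho$ are linearly independent. The components of $o$ and $ho$ orthogonal to $x$ are timelike and of equal length. Dependence therefore means that $h$ has $\tau=2\tau_0$ (type I) or that $h=1$ (type II). Remove these values of $h$. This deletes from the sheet a set of dimension three or six. It deletes from $\Sigma^2$ a 3-manifold, whose complement is connected. The rest of the sheet projects onto this complement by an open map with connected fibres, so it is connected.

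\smallskip
\noindent(c) \emph{An open dense subset of this manifold meets no other sheet.} On each sheet $w_1w_2=w_3w_4$, and (\ref{law}) gives a relation $b_1\bP_1+b_2\bP_2=b_3\bP_3+b_4\bP_4$. The pair $(b_1/b_2,\,b_3/b_4)$ equals
$$
\Big(w_2\ {\rm or}\ \frac1{w_1},\ \ w_4\ {\rm or}\ \frac1{w_3}\Big)\ \ \mbox{(type I)},\qquad
\Big(\frac{w_2}{w_3},\frac{w_2}{w_3}\Big)\ {\rm or}\ \Big(\frac{w_2}{w_4},\frac{w_4}{w_2}\Big)\ \ \mbox{(type II)}.
$$
Since all $w_j>1$, both $w_2/w_3$ and $w_2/w_4$ lie strictly between $1/w_1$ and $w_2$. The six pairs are thus distinct if $w_3\ne w_4$. If in addition the $\bP_j$ span $\mathbb R^3$, the linear relation is unique up to scale, and only one sheet passes through the point.

By (b) and analyticity it suffices to find one point meeting both conditions. Start at a forward point with $w_1\ne w_2$ and $\bP_1\times\bP_2\ne0$. Move slightly along the sheet in the direction $dZ=(0,\bP_1\times\bP_2)$, which lies in $\Pi\cap\Pi'$. By (\ref{Z}), $\bP_4$ then leaves the plane of $\bP_1$ and $\bP_2$.

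\section{The Noether charges}

The charges of \cite{FK} are sums over sectors, and their parts on $\Sigma$ have the form
$$
Q_X=\int d\nu\ \bar a\,Xa .
$$
Here $X$ is a function for translations and a first order differential operator for Lorentz transformations. Let us allow $X$ to be any formally self-adjoint differential operator of finite order with smooth coefficients. This includes every choice of momentum basis, differential calculus and normalization of modes.

Suppose that a conserved charge of the interacting theory, however nonlinear or nonlocal, reduces to such a free charge on the asymptotic waves. Its incoming and outgoing values must agree. By (\ref{out}), at fourth order in $a$ and after polarization, this means
\be\label{cons}
[\,X\otimes1+1\otimes X,\ T\,]=0 .
\ee
Waves emitted into other sectors, and terms of higher degree in the asymptotic charge, enter only at higher orders. We say that $Q_X$ \emph{survives} if (\ref{cons}) holds. This way of testing charges goes back to Coleman and Mandula \cite{CM} and, for classical waves, to Zakharov and Schulman \cite{ZS}. Their conclusions assume additive momenta and do not apply here.

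\begin{result}
In any theory of Section 3 that scatters, $Q_X$ survives if and only if
$$X=\alpha+\beta k_0+\theta_iM_i$$
with constant $\alpha,\beta,\theta_i$, where the $M_i$ generate rotations.
\end{result}

These operators satisfy (\ref{cons}), because $T$ is rotation invariant and $w_1w_2=w_3w_4$ on every sheet.

For the converse, let $X$ have order $s$ and principal symbol $\sigma(p,\xi)$. The four-vector $\xi$ stands for the covector $\xi\cdot dp$ on $\Sigma$. Thus $\sigma$ is a homogeneous polynomial of degree $s$ in $\xi$, unchanged by adding a multiple of $p$ to $\xi$. Near a generic point of the scattering sheet we have $T=\mathcal A\,\delta^4(F)$ with $\mathcal A\neq0$, by (b) and (c). There (\ref{cons}) reads $(X_3+X_4-X_1^t-X_2^t)T=0$. The coefficient of the $s$-th derivatives of $\delta^4(F)$ must vanish, so for all $\xi$
$$
\sum_{j=3,4}\sigma\big(p_j,d_j(\xi\cdot F)\big)=\sum_{j=1,2}\sigma\big(p_j,-d_j(\xi\cdot F)\big).
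$$
Using (\ref{Z}), and writing $e=(1,\mathbf 0)$, we obtain
\be\label{transfer}
w_2^{-s}\big[\sigma(p_4,\xi)-\sigma(p_2,\xi-(\xi\cdot Z)e)\big]=D(g_1,g_3,\xi),
\ee
where $D$ collects the terms $j=1,3$ and does not depend on $g_2,g_4$. By continuity (\ref{transfer}) holds on the sheet near every forward point with $\Pi\ne\Pi'$.

Fix $\xi$ and linearize (\ref{transfer}) at such a point, varying $g_4$ and $g_1$. The left side gives a linear form on $\Pi(g_2)$ that depends only on $g_2$. The right side gives a form on $\Pi'(g_1)$ that depends only on $g_1$. The two agree on $\Pi\cap\Pi'$. The extensions of each form to $\mathbb R^4$ make up an affine line, directed along the normal of its hyperplane, and agreement means that the two lines meet.

Choose two primed lines with different directions. Their affine span has dimension at most three, so for a dense set of $g_2$ the direction $p_2$ is not parallel to it. The line belonging to such a $g_2$ meets the span at most once, but it meets both primed lines. Hence those two intersect at a point $A(\xi)$, and the line of $g_2$ passes through it. By continuity this is true for every $g_2$. The linearized left side of (\ref{transfer}) therefore equals $A(\xi)\cdot Z$ for all $g_2$, which means
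\be\label{star}
d_p\sigma=w^{s-1}A(\xi)\cdot dp-\frac1w\,\frac{\partial\sigma}{\partial\xi^0}\ \xi\cdot dp\qquad\mbox{on }\Sigma .
\ee
We solve this equation for each $s$.

\smallskip
\noindent\emph{Order $s\ge2$.} Take $\xi=q\in\Sigma$. Then
\be\label{near}
\sigma(p,q)=\sigma(p,q-p)=\sigma(q,q-p)+O(|p-q|^{s+1}).
\ee
At $p=q$ eq.\ (\ref{star}) gives $A(q)\cdot dp=0$, so $A(q)=b\,q$ for a number $b$. Then (\ref{star}) shows that $\sigma(p,q)$ is constant on the spheres $q\cdot p={\rm const}$. Shrinking the spheres in (\ref{near}), we find that $\sigma(q,\cdot)$ takes the same value on all unit vectors orthogonal to $q$. Since $q$ is arbitrary,
$$
\sigma(p,\xi)=f(p)\,|\xi_\perp|^s,\qquad |\xi_\perp|^2=\xi\cdot\xi+(\xi\cdot p)^2/m^2 .
$$
The function $f$ is constant on every sphere, hence constant. Substitution in (\ref{star}) with $\xi=q\neq p$ gives
$$
s f\,|q_\perp|^{s-2}\big(c\,q\cdot p/m^2-q^0\big)=b\,w^s .
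$$
The left side is constant on the spheres around $q$, whereas $w$ is not if $q$ is not at rest. So $b=0$. The bracket is strictly negative, so $f=0$. No operator of order two or more survives.

\smallskip
\noindent\emph{Order $s=1$.} Now $\sigma=\xi\cdot V(p)$ with $p\cdot V=0$, and (\ref{star}) becomes
$$dV=(L+V^0/w)\,dp$$
with a constant matrix $L$. Applying $d$ gives $d(V^0/w)\wedge dP_i=0$ for all $i$. Thus $V^0/w$ is constant and $V=L'p+V_*$ is affine. The polynomial $p\cdot(L'p+V_*)$ vanishes on $\Sigma$, so it is a multiple of $p\cdot p+m^2$. It has no constant term, so it is zero, and $V$ is a Lorentz generator. In particular $V^0=0$ at $\bP=0$. Since $V^0/w$ is constant, $V^0$ vanishes everywhere and $V$ is a rotation. Subtracting it from $X$ leaves an operator of order zero.

\smallskip
\noindent\emph{Order $s=0$.} Here $d\sigma=(-A^0dw+\mathbf A\cdot d\bP)/w$. This form is closed only if $dw\wedge(\mathbf A\cdot d\bP)=0$ on $\Sigma$, that is, only if $\mathbf A=0$. Then $\sigma=\alpha+\beta\ln w$, which proves Result 1.

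\smallskip
Let us discuss what this means. The question raised in \cite{FK} has a negative answer for both $\phi^3$ and $\phi^4$: no charge of this class represents spatial momentum or a boost. Only sector $+$ was used. The loss therefore cannot be repaired by gluing the other two sectors \cite{FK,MS} or by changing the action of boosts on negative energies \cite{AKW}.

The result also bears on the choice of energy. Lorentz covariance favours $P_0$ \cite{FK}, while \cite{Ag} uses the time translation generated by $k_0$. With commuting modes the interaction selects $k_0$. Like the rotations, it generates automorphisms that preserve the integral, so it is an exact symmetry of the action. The constant $\alpha$ corresponds to the $U(1)$ charge. For a Hermitian field it is the particle number, which need not be conserved at higher orders.

There is no conflict with the Hopf invariance of the action. The coproduct of a boost does not map $a\otimes a$ to a symmetric tensor, so it does not come from a variation of a commuting field. To keep the charges we must change the meaning of ``symmetric''.

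\section{Covariant statistics and the ten charges}

Given a twist, one obtains covariant permutations by conjugating the ordinary ones \cite{FS}. For $\kappa$-Poincar\'e a twist is known to exist as a formal series \cite{YZ3}. We now construct an actual change of variables that plays its role. It matches the masses of nested subsystems, in the spirit of the Gelfand--Tsetlin construction of \cite{FR}. Let $H$ be the ordinary future hyperboloid $q\cdot q=-\tau_0^2$.

\begin{result}
For every $n$, eqs.\ (\ref{q})--(\ref{rec}) below define an analytic diffeomorphism $\Phi_n:\Sigma^n\to H^n$, $(g_1,\dots,g_n)\mapsto(q_1,\dots,q_n)$. It turns (\ref{act}) into $q_j\to\Lambda q_j$, it satisfies
\be\label{sum}
\ell(g_1\cdots g_n)=q_1+\dots+q_n ,
\ee
and it tends to the identity as $\kappa\to\infty$.
\end{result}

We begin with two elements $g,h\in B_+$ of arbitrary masses, in the notation of (\ref{cos}) and (\ref{vel}). Put $\tau_\pm=\tau_1\pm\tau_2$ and $u_\perp=u+(u\cdot U)U$, and define
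\be\label{q}
q=\frac{\tau^2+\tau_1^2-\tau_2^2}{2\tau}\,U+\chi\,u_\perp,\qquad q'=\tau U-q,
\ee
\be\label{chi}
\chi=\frac{\sinh\tau_1\sinh\tau}{2\tau}\left[\frac{(\tau^2-\tau_+^2)(\tau^2-\tau_-^2)}{(\cosh\tau-\cosh\tau_+)(\cosh\tau-\cosh\tau_-)}\right]^{1/2}.
\ee
The function $\chi$ is positive and analytic, including at the threshold $\tau=\tau_+$. The length of $u_\perp$ equals that of the component of $U$ orthogonal to $u$. So (\ref{vel}) and (\ref{cos}) give
$$
u_\perp\cdot u_\perp=\frac{(\gamma^2-1)\sinh^2\tau_2}{\sinh^2\tau}=\frac{(\cosh\tau-\cosh\tau_+)(\cosh\tau-\cosh\tau_-)}{\sinh^2\tau_1\sinh^2\tau}.
$$
Hence $\chi u_\perp$ has squared length $(\tau^2-\tau_+^2)(\tau^2-\tau_-^2)/4\tau^2$, that of the usual centre of mass momentum. It follows that $q$ and $q'$ are future directed, with masses $\tau_1$ and $\tau_2$. Their sum is $\ell(gh)$.

Under (\ref{act}) we have $u\to\Lambda u$, $U\to\Lambda U$ and $u'\to\Lambda_gu'$, while (\ref{polar}) gives $R(g^\Lambda)=\Lambda R(g)\Lambda_g^{-1}$. Thus $v$, $q$ and $q'$ all transform with $\Lambda$. The pairs $(q,q')$ with given $\tau_1,\tau_2,\tau$ form a single Lorentz orbit, and every $\tau\ge\tau_+$ occurs in (\ref{cos}). So the map $(g,h)\mapsto(q,q')$ is onto all pairs of future timelike vectors. Conversely, $(q,q')$ determines the three masses and $U$, then $u$ by (\ref{q}), and so $g$ and $gh$. These steps are analytic, and the map is an analytic diffeomorphism.

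To iterate we must carry along the internal state of $h$. Put $v'=q'/\tau_2$ and let
\be\label{W}
W(g,h)=C\,R(g),\qquad Cx=x+\frac{(v+v')\cdot x}{1-v\cdot v'}\,(v+v')-2(v\cdot x)\,v' .
\ee
Here $C$ is the boost in the plane of $v$ and $v'$ that takes $v$ to $v'$. Therefore $W\ell(h)=q'$, and $W\to\Lambda W\Lambda_g^{-1}$ under (\ref{act}). Set $\Phi_1=\ell$ and, with $g=g_1$ and $h=g_2\cdots g_n$,
\be\label{rec}
\Phi_n(g_1,\dots,g_n)=\big(q,\ W\,\Phi_{n-1}(g_2,\dots,g_n)\big),
\ee
where $W$ acts on each of the $n-1$ vectors.

The claims follow by induction. The vectors in (\ref{rec}) add up to $q+W\ell(h)=\ell(gh)$. Under (\ref{act}), $\Phi_{n-1}$ acquires a factor $\Lambda_g$, which $W$ converts into $\Lambda$. To invert $\Phi_n$, recover $g$, $h$ and $W$ from $q=q_1$ and $q'=q_2+\dots+q_n$, and apply $\Phi_{n-1}^{-1}$ to $(W^{-1}q_2,\dots,W^{-1}q_n)$. The resulting elements multiply to $h$, because these vectors add up to $\ell(h)$. Finally, $\kappa\to\infty$ means scaling all masses to zero at fixed velocities. Then $R\to1$, and to leading order $\tau U=\tau_1u+\tau_2u'$ and $\chi=\tau_1$. So $q/\tau_1\to u$ and $W\to1$. This proves Result 2.

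\smallskip
Composition with $\Phi_n^{-1}$, times the square root of its Jacobian, is a unitary map $\mathcal U_n:L^2(\Sigma^n)\to L^2(H^n)$. For a permutation $\pi$ put
$$\pi_\kappa=\mathcal U_n^{-1}\,\pi\ \mathcal U_n .$$
These operators represent the symmetric group and keep every particle on shell. By Result 2 they commute with the total momentum $g_1\cdots g_n$ and with all finite Lorentz transformations. Let $\Sym_n$ be their average. The covariant Fock space is
$$
\mathcal F_\kappa=\bigoplus_n\Sym_nL^2(\Sigma^n).
$$
It is unitarily equivalent to the ordinary Fock space of mass $\tau_0$, with total momentum $p=(\sinh\tau/\tau)\sum_jq_j$. Antiparticles are included as a second copy of $\Sigma$, as in \cite{AKW}, with the permutations acting also on the species labels. No state disappears under a boost.

For $n=2$ the exchange reverses $u_\perp$. In terms of the polygon it is the reflection
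$$
x_1\to \frac{2c\,(x_0+x_2)}{1+x_0\cdot x_2}-x_1 .
$$
For $n\ge3$ one could not simply use this reflection at each vertex, as was seen in $1+1$ dimensions in \cite{YZ2}. Indeed, linearize around three particles at rest, with fixed endpoints. The two reflections become $\mathbf x_1\to\mathbf x_2/c-\mathbf x_1$ and $\mathbf x_2\to\mathbf x_1/c-\mathbf x_2$. In each spatial direction their product has trace $c^{-2}-2$, whereas order three requires $-1$. Our exchanges avoid this obstruction by depending on the other particles. For the same reason they need no $R$-matrix obeying the Yang--Baxter equation. They also differ from the braiding $(g,h)\to(ghg^{-1},g)$ underlying the argument of \cite{AK}, which is not an involution.

Let us return to the interaction. Define $J$ by
$$\int d\nu\,d\nu\ \psi(g_1,g_2)\,\he_{g_1}\he_{g_2}=\int dg\,(J\psi)(g)\,\he_g .$$
On sector $+$ the local vertex $\int(\hf\hf)^\dag\hf\hf$ is, up to normalization, $\|J(a\otimes a)\|^2$. Its kernel before any symmetrization is thus $J^\dag J$. On $\mathcal F_\kappa$ define creation operators by $a^\dag(f)\Psi=\sqrt{n+1}\,\Sym_{n+1}(f\otimes\Psi)$. In (\ref{rec}), $q$ and $W$ depend on $g_2,\dots,g_n$ only through their product, so $\Sym_n(1\otimes\Sym_{n-1})=\Sym_n$. The normal ordered vertex is therefore
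\begin{align}
\mathcal V&=\int d\nu^4\,(J^\dag J)(g_3,g_4|g_1,g_2)\ a^\dag(g_3)a^\dag(g_4)a(g_2)a(g_1)\nonumber\\
&=\bigoplus_n n(n-1)\,\Sym_n\,(J^\dag J\otimes1)\,\Sym_n .\label{V}
\end{align}

\begin{result}
The vertex $\mathcal V$ is nonzero, and it is bounded and self-adjoint in each $n$-particle sector of $\mathcal F_\kappa$. It commutes with the ten charges and with all finite transformations generated by them.
\end{result}

To see this, we compute $J$. By left invariance of $dg$,
$$
(J\psi)(g)=\frac1{4c^2}\int 2\,d^5x\ \delta(x\cdot x-1)\,\delta(x\cdot o-c)\,\delta(x\cdot go-c)\,\psi
$$
for $g\in B_+$ with $\tau>2\tau_0$. Choose a five-dimensional frame in which $o$ and $go$ are $(\mp\sinh\frac\tau2,\mathbf 0,\cosh\frac\tau2)$. The last two delta functions fix $x=(0,\mathbf x,c/\cosh\frac\tau2)$ and give a factor $1/\sinh\tau$. The first restricts $\mathbf x$ to a sphere of radius $r$ and gives $4\pi r$ times the average $\langle\psi\rangle$ over it. Therefore
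\be\label{rho}
J\psi=\rho\,\langle\psi\rangle,\qquad \rho(\tau)=\frac{\pi r}{c^2\sinh\tau},\qquad r^2=1-\frac{c^2}{\cosh^2(\tau/2)} .
\ee
The same computation gives $\|\psi\|^2=\int dg\,\rho\,\langle|\psi|^2\rangle$. So $J^\dag J$ is the bounded function $\rho(\tau)$ times the orthogonal projector on $s$-waves.

On an $n$-particle polygon, $J^\dag J\otimes1$ leaves $x_2,\dots,x_n$ fixed. It averages $x_1$ over the sphere determined by $o$ and $x_2$, and multiplies by a function of $o\cdot x_2$. It thus preserves the total momentum and commutes with $x_j\to\Lambda x_j$. So does $\Sym_n$, and hence so does (\ref{V}). Two-particle $s$-waves are invariant under the exchange, and on them $\mathcal V=2\rho\ne0$. This proves Result 3.

\smallskip
In the variables $q_1,q_2$ the vertex is the ordinary contact interaction multiplied by the form factor $\rho/\rho_0$, where $\rho_0=(\pi/\tau)\sqrt{\tau^2/4-\tau_0^2}$ is the flat two-body phase space. This factor tends to $1$ as $\kappa\to\infty$ and decays like $e^{-\tau}$ at large $\tau$.

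For two particles the decay lets us complete the vertex to an exact dynamics without a cutoff, by the method of Bakamjian and Thomas \cite{BT}. After absorbing a weight depending on $\tau$, the $s$-waves form the space $L^2(dU)\otimes L^2((2\tau_0,\infty),d\tau)$. In $p=U\sinh\tau$ replace $\tau$ by
$$\tau_\lambda=\tau+2\lambda\,|\sqrt\rho\,\rangle\langle\sqrt\rho\,|,\qquad\lambda\ge0,$$
and leave the Lorentz generators and the higher waves unchanged. Since $\rho$ is integrable, this is a bounded rank one perturbation on the second factor. It commutes with $U$ and with the Lorentz group, so we again have ten self-adjoint charges generating a positive energy representation. For a rank one perturbation the wave operators exist and are complete, they are unchanged on passing to $U^0\sinh\tau_\lambda$, and the scattering matrix is the ratio of boundary values of the perturbation determinant \cite{Ya}. Here this gives
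$$
S=\frac{d(\tau-i0)}{d(\tau+i0)},\qquad d(z)=1+2\lambda\int_{2\tau_0}^\infty\frac{\rho(\tau')\,d\tau'}{\tau'-z}.
$$
Its expansion is $S=1-2\pi i\lambda\mathcal V+O(\lambda^2)$. This scattering is unitary, obeys the single law $g_1g_2=g_3g_4$ in every frame, and has the local vertex as its Born term.

\section{Conclusions}

We have shown that the fate of the Noether charges is decided by statistics. With commuting modes, any tree-level two-body scattering destroys the momentum and boost charges. With the covariant statistics constructed above, the local quartic vertex keeps all ten, for any number of particles and for finite boosts. Some questions remain open.

\begin{enumerate}
\item Locality at higher orders. We have an invariant vertex for all $n$, but an exact dynamics only for $n=2$, and its off-shell form was chosen rather than derived from an action. Is there a covariant perturbation series on $\mathcal F_\kappa$ with crossing symmetry and cluster decomposition?
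\item Uniqueness. Our map $\Phi_n$ uses the bracketing $g_1(g_2(\cdots g_n))$. Any other map with the properties in Result 2 gives a unitarily equivalent Fock space, but possibly a different vertex for $n\ge3$. Does cluster decomposition single one out?
\item Massless fields. Both the classification and the construction use $m>0$, and the massless case needs a separate treatment.
\end{enumerate}

\end{document}
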